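\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\mathrm i}
\newcommand{\res}{\mathrm{res}}
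\newcommand{\lres}{\mathrm{res}^{\mathrm{lin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fluctuations around the travelling wave in weakly asymmetric simple exclusion on a ring subject to an atypical current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weakly asymmetric simple exclusion process on a ring of $N$ sites, biased by its current over a long time.
Dagallier described its density fluctuations at half filling for a small bias, where the density profile is flat.
We determine the fluctuations of the driven process at every density and for every asymmetry and bias off the critical line.
Beyond the dynamical phase transition, the density follows a travelling wave and its fluctuations converge to an Ornstein--Uhlenbeck process with one neutral mode.
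Over times $N$ times longer than the diffusive scale, the position of the wave converges to a Brownian motion.
The proof rests on a mean-field Markov chain that commutes with the driven process, and on a non-degeneracy property of the wave.
\end{abstract}

\section{Introduction}
A large particle system that is forced to sustain an unusual value of a time-averaged observable has to reorganise itself.
Large deviation theory gives the cost of doing so and selects a macroscopic profile, but says little about finer scales.
The selected profile may have less symmetry than the model, which leads to the following problem.

\begin{question}
When a dynamical constraint breaks translation invariance, how do the particles fluctuate around the pattern that they form, and how does this pattern move?
\end{question}

We answer this question for the weakly asymmetric simple exclusion process (WASEP) on a ring, biased by its current.

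\subsection{Biased dynamics and the dynamical phase transition}
Let $E$ be the asymmetry, $\bar\rho$ the density and $\lambda$ the parameter conjugate to the current.
Using macroscopic fluctuation theory~\cite{MFT}, Bodineau and Derrida~\cite{BD} found that the flat profile is unstable when
\begin{equation}\label{eq_threshold}
\bar\rho(1-\bar\rho)\,\lambda(\lambda+2E)<-\pi^2,
\end{equation}
and predicted that a travelling wave replaces it.
This picture is supported by simulations~\cite{EGH} and by Bethe ansatz computations~\cite{Simon}.
The underlying large deviation principles are proven in~\cite{BDGJL,BGL}.
In the regime~\eqref{eq_threshold}, numerical diagonalisation shows a band of eigenvalues with real part of order $1/N$, which has been interpreted as the signature of a time crystal~\cite{HCPH}.

\subsection{Fluctuations and driven process}
On the flat side of the transition, the long-range correlations created by the bias were computed heuristically in~\cite{BDLW}.
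The closest rigorous result is due to Dagallier~\cite{Dag}.
He treats the density $1/2$ with $\lambda(\lambda+2E)$ non-negative and small.
By means of an approximate driven process and a sharp relative entropy bound, he shows that the fluctuations form a non-local Ornstein--Uhlenbeck process.
His expansion is around the flat profile and does not reach the regime~\eqref{eq_threshold}.

When the duration of the bias diverges at fixed $N$, the biased dynamics becomes a stationary Markov chain, the \emph{driven process} of~\cite{CT}.
Its rates involve the Perron eigenvector of a matrix of exponential size, which is in general not symmetric.
We study this process itself, on both sides of the transition.

\subsection{A commuting Markov chain}
We do not compute the Perron eigenvector.
We observe instead that it is also the Perron eigenvector of an explicit kernel of mean-field type.
This kernel defines a discrete-time chain which commutes with the driven process and has the same invariant measure.

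The kernel is a relative of Baxter's $Q$-operator~\cite{Baxter}, see~\cite{LP} for exclusion processes.
It was suggested by the duality relations of Belitsky and Sch\"utz~\cite{BS,Schutz}, which hold for a discrete set of values of $\lambda$.
The version built here works for all $\lambda$.
That such operators have B\"acklund transformations as classical limits goes back to Pasquier and Gaudin~\cite{PG}.
In our case the limit is the modified Volterra lattice, in line with the integrability of the macroscopic theory of the WASEP~\cite{KL}.
We use this structure to identify the wave and, what matters most for fluctuations, to prove that it is non-degenerate.

Definitions and results are in Section~\ref{sec_results}.
The chain is built in Section~\ref{sec_chain}.
Sections~\ref{sec_profile} and~\ref{sec_stability} solve the associated macroscopic problem.
Sections~\ref{sec_static}, \ref{sec_dynamic} and~\ref{sec_long} deal respectively with fluctuations at a fixed time, on the diffusive time scale and over long times.
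A sum rule is proven in the appendix.

\section{Definitions and results}\label{sec_results}
\subsection{Model and notations}
\noindent\textbf{The WASEP.}
Fix $\bar\rho\in(0,1)$ and write $\sigma(r)=r(1-r)$.
Let $\T_N=\Z/N\Z$, and let $\Omega_N$ be the set of $\eta\in\{0,1\}^{\T_N}$ with $\lfloor\bar\rho N\rfloor$ particles.
Exchanging the values at sites $i,j$ gives a configuration denoted by $\eta^{i,j}$.
The WASEP jumps from $\eta$ to $\eta^{i,i+1}$ at rate $N^2c_i\,e^{E(\eta_i-\eta_{i+1})/N}$, where $c_i=(\eta_i-\eta_{i+1})^2$.

\medskip\noindent\textbf{The current-biased dynamics.}
Let $N^2Q_T$ be the number of jumps to the right minus the number of jumps to the left up to time $T$.
The measure $\Prob^{curr}_{\lambda,E,T}$ has density proportional to $e^{\lambda NQ_T}$ with respect to the WASEP, started from an arbitrary law on $\Omega_N$.
Set
\[
\theta=E+\lambda,\qquad \alpha=\lambda(\lambda+2E)=\theta^2-E^2 .
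\]
The parameters are \emph{sub-critical} if $\sigma(\bar\rho)\alpha>-\pi^2$ and \emph{super-critical} if $\sigma(\bar\rho)\alpha<-\pi^2$.
We always assume that one of the two holds.

\medskip\noindent\textbf{The driven process.}
On a ring, as many particles can jump to the right as to the left.
The tilted generator is therefore
\[
\cL_NF(\eta)=N^2\sum_{i\in\T_N}c_i\Big[e^{\theta(\eta_i-\eta_{i+1})/N}F(\eta^{i,i+1})-\cosh(E/N)F(\eta)\Big].
\]
It depends only on $\theta$ and $|E|$, so we assume $E\ge0$.
Let $\Lambda_N$ be its Perron eigenvalue, with positive right and left eigenvectors $\psi_N,\hat\psi_N$.
Both are translation invariant.
The driven process $(\eta(t))_{t\ge0}$ has generator $L_N=\psi_N^{-1}(\cL_N-\Lambda_N)\psi_N$ and is started from its invariant measure $\mu_N\propto\hat\psi_N\psi_N$.
By the Perron--Frobenius theorem, at fixed $N$ and $\tau$, the law of the trajectory on $[t,t+\tau]$ under $\Prob^{curr}_{\lambda,E,T}$ converges in total variation to that of the driven process when $t$ and $T-t$ diverge.

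\medskip\noindent\textbf{Heights.}
Let $\cH$ be the space of mean-zero functions in $\mathbb L^2(\T)$, with $\T=\R/\Z$, and let $\Pi$ be the orthogonal projection on it.
We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the scalar product and norm of $\mathbb L^2(\T)$, and $\mathbb H^k$ for Sobolev spaces of mean-zero functions.
Let $\tau_xg=g(\cdot-x)$, and let $\partial^{-1}g$ be the mean-zero primitive of $\Pi g$.
We view $\eta$ as the function equal to $\eta_i$ on $(\frac{i-1}N,\frac iN]$.
Its height $h^\eta=\partial^{-1}\eta$ belongs to the compact set $\cC\subset\cH$ of $1$-Lipschitz functions.
Throughout, $N$ is large and constants do not depend on it.

\subsection{Results}
The typical profile is defined by a variational problem. Let
\[
\phi(u)=\begin{cases}\theta u+\log\cosh(Eu),& u\in\R,\ \text{ if }\alpha<0,\\[2pt]
\theta u+\log\big(E^{-1}\sinh(E|u|)\big),& \theta u<0,\ \text{ if }\alpha>0,\end{cases}
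\]
where $E^{-1}\sinh(E|u|)$ means $|u|$ if $E=0$.
For a Lipschitz function $\varphi$, set
\[
G(\varphi)=\int_\T\phi(\varphi+c),\qquad w[\varphi]=\phi'(\varphi+c),
\]
where the constant $c$ is fixed by $\int w[\varphi]=0$.
Then $w$ is the gradient of $G$.
Its Hessian is $G''y=\phi''\cdot\big(y-\int\phi''y/\int\phi''\big)$, with $\phi''=E^2-(\theta-w[\varphi])^2$.
If $\alpha=0$ we set $G=w=0$.
Finally, let
\[
S(r)=\int_\T\big[r\log(2r)+(1-r)\log(2-2r)\big],\qquad S[h]=S(\bar\rho+h'),
\]
with $S(r)=+\infty$ unless $0\le r\le1$.

\begin{prop}[The profile]\label{prop_profile}
Consider the function $(h,s)\mapsto G(h-\tau_sh)-S[h]$ on $\cC\times\T$.
For sub-critical parameters it is maximal exactly at $h=0$.

For super-critical parameters its maximiser $(h_*,s)$ is unique up to translations of $h_*$.
The profile $\rho_*=\bar\rho+h_*'$ is smooth, takes values in $(0,1)$, and can be chosen even and strictly decreasing on $[0,1/2]$.
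With $E_*=\theta-w[h_*-\tau_sh_*]$, there is $v\in\R$ such that
\begin{equation}\label{eq_TW}
-\rho_*'+2\sigma(\rho_*)E_*=v\rho_*+\mathrm{const}.
\end{equation}
\end{prop}

Equation~\eqref{eq_TW} says that $\rho_*$ travels at speed $v$ under the effective field $E_*$.
In the sub-critical case we set $h_*=0$, $\rho_*=\bar\rho$, $E_*=\theta$ and $s=v=0$.

The effective field reacts to fluctuations of the density.
To describe this reaction, let $e=h_*'$ be the translation mode.
For $n\in\Z$, put $\rho_n=\tau_{ns}\rho_*$ and $e_n=\tau_{ns}e$, and let $G_n''$ be the Hessian of $G$ at $\tau_{ns}(h_*-\tau_sh_*)$.
For a sequence $y=(y_n)$ in $\cH$, define
\begin{align*}
\cE_n(y)&=-\big(y_n'/\sigma(\rho_n)\big)'+G''_{n-1}(y_{n-1}-y_n)-G''_n(y_n-y_{n+1}),\\
\cW_n(y)&=\ip{G_n''e_{n+1}}{y_n}-\ip{G''_ne_n}{y_{n+1}}.
\end{align*}

\begin{prop}[Linear response]\label{prop_response}
For each $y_0\in\cH$ there is a unique sequence $(y_n)_{n\geq1}$ of at most polynomial growth such that $\cE_n(y)=0$ and $\cW_{n-1}(y)=0$ for all $n\ge1$.
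The formula $\cB y_0=G_0''(y_0-y_1)$ defines a bounded operator on $\cH$.
The operator
\[
Ay=y''+\Pi\Big[\big(v-2\sigma'(\rho_*)E_*\big)y'+2\sigma(\rho_*)\,\cB y\Big],\qquad y\in\mathbb H^2,
\]
satisfies $Ae=0$.
\end{prop}

The \emph{position of the wave} $X(\eta)\in\T$ is a minimiser of $x\mapsto\|h^\eta-\tau_xh_*\|$.
We take $X=0$ in the sub-critical case.
Let $X_t$ be the lift of $X(\eta(t))$ to $\R$ whose jumps lie in $(-1/2,1/2]$.
Fluctuations are measured in a frame that starts at $X_0$ and moves at the constant speed $v$:
\[
y^N_t=\sqrt N\big(\tau_{-X_0-vt}\,h^{\eta(t)}-h_*\big).
\]
The usual density fluctuation field is $Y^N_t=\partial_xy^N_t$, up to an error $O(N^{-1/2})$ on each smooth test function.
Our main result is the following.

\begin{theo}\label{theo_main}
Let $\bar\rho\in(0,1)$ and $\lambda,E\in\R$ satisfy $\sigma(\bar\rho)\lambda(\lambda+2E)\ne-\pi^2$.
Under the driven process, $(y^N_t)_{t\ge0}$ converges in law in $\mathcal D(\R_+,\mathcal S'(\T))$ to the solution of
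\begin{equation}\label{eq_OU}
dy_t=Ay_t\,dt+\Pi\sqrt{2\sigma(\rho_*)}\,dW_t ,
\end{equation}
where $dW$ is a space-time white noise.
The semigroup $e^{tA^*}$ decays exponentially on $e^\perp$.
The initial value $y_0$ is the centred Gaussian element of $e^\perp$, independent of $W$, with
\begin{equation}\label{eq_cov}
\E\big[\ip{y_0}g^2\big]=2\int_0^\infty\!\!\int_\T\sigma(\rho_*)\big(e^{tA^*}g\big)^2\,dx\,dt,\qquad g\in e^\perp .
\end{equation}
All joint moments of the variables $\ip{y^N_t}g$, with $g$ smooth, converge as well.
In the super-critical case, $X(\eta(0))$ is asymptotically uniform on $\T$ and independent of $y$.
\end{theo}

The same limit therefore describes $\Prob^{curr}_{\lambda,E,T}$ on $[t,t+\tau]$ when $T$, then $t$, then $N$ go to infinity, whatever the initial condition in $\Omega_N$.

\begin{rmk}\label{rmk_flat}
In the sub-critical case $e=0$ and $G_n''=-\alpha$.
For $\alpha\neq0$ and on the Fourier mode $\ell\ne0$, the solution in Proposition~\ref{prop_response} is $y_n=q^ny_0$, where $|q|<1$ and
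\begin{equation}\label{eq_char}
q+q^{-1}=2+\frac{4\pi^2\ell^2}{\alpha\,\sigma(\bar\rho)} .
\end{equation}
Put $\gamma_\ell=\big(1+\alpha\sigma(\bar\rho)/(\pi\ell)^2\big)^{1/2}$.
The eigenvalues of $A$ are then $-4\pi^2\ell^2\gamma_\ell-4\ii\pi\ell\,\theta\sigma'(\bar\rho)$, and the mode $\ell$ of $Y_0=\partial_xy_0$ has variance $\sigma(\bar\rho)/\gamma_\ell$.
These are the correlations predicted in~\cite{BDLW}.
At $\bar\rho=1/2$ one recovers the non-constant modes of the process found in~\cite{Dag}.
\end{rmk}

In the super-critical case nothing restores the position of the wave.
Its small displacements add up and become macroscopic after a time of order $N$.

\begin{theo}\label{theo_phase}
Let the parameters be super-critical.
There is a unique $g_*\in\mathbb H^2$ with $A^*g_*=0$ and $\ip{g_*}e=1$.
There are also numbers $v_N=v+o(N^{-1/2})$ such that
\[
\big(X_{Nt}-X_0-v_NNt\big)_{t\ge0}
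\]
converges in law to a Brownian motion with variance $D=2\int_\T\sigma(\rho_*)g_*^2>0$ per unit time.
\end{theo}

\subsection{Heuristics and structure of the proof}
\noindent\textbf{Step 1: the commuting chain.}
We build a kernel $\cK(\eta,\eta')\approx e^{NG(h^\eta-h^{\eta'})}$ that commutes with $\cL_N$.
The paths of the associated chain concentrate on maximisers of $\sum_n\big(G(h_n-h_{n+1})-S[h_n]\big)$.

\smallskip\noindent\textbf{Step 2: the macroscopic problem.}
Maximisers solve an integrable lattice equation, which conserves a rotation number.
Comparison with optimal paths issued from a step profile shows that this number is at most $\pi$.
This leaves at most one spectral gap, which identifies the wave and excludes all neutral perturbations except translations.

\smallskip\noindent\textbf{Step 3: fluctuations.}
The chain solves the lattice equation up to errors of order $N^{-1/2}$.
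Non-degeneracy turns this into a bound on its distance to the wave and into a linearisation of the rates of the driven process.
Theorem~\ref{theo_main} follows by a martingale argument.
For Theorem~\ref{theo_phase}, the commutation provides a corrector for the position of the wave.

\subsection{Discussion of the results and perspectives}
Compared with the main theorem of~\cite{Dag}, Theorem~\ref{theo_main} needs no assumption on the density, nor on the sign or size of $\lambda(\lambda+2E)$, and it covers the phase with broken symmetry.
The two statements use different orders of limits.
In~\cite{Dag}, $N$ diverges before $T$ and the initial measure is a product measure, so that result is not formally a special case of ours.
We do not estimate how long the current-biased dynamics takes to approach the driven process.
The critical line, where the profile is degenerate, is not treated.

The time scale in Theorem~\ref{theo_phase} matches the eigenvalues of order $1/N$ seen in~\cite{HCPH}, although we prove no statement on the spectrum of $L_N$.

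\section{A Markov chain commuting with the driven process}\label{sec_chain}
We first record the regularity of $G$.
For $\varphi\in\cC-\cC$, the function $\varphi+c$ takes values in a fixed compact subset of the domain of $\phi$.
Indeed, its oscillation is bounded and its range contains the only zero of $\phi'$.
When $\alpha>0$ it also stays away from $0$, because $\phi'(u)\sim1/u$ there and $\int_\T dx/(\delta+2|x|)$ diverges as $\delta\downarrow0$.
Hence $w[\varphi]$ is uniformly Lipschitz on $\T$, and it is a Lipschitz function of $\varphi$ for both $\|\cdot\|$ and $\|\cdot\|_\infty$.
Since $\|y\|_\infty\le C\|y\|^{2/3}$ for uniformly Lipschitz $y\in\cH$, Taylor's formula gives
\begin{equation}\label{eq_taylor}
\big\|w[\varphi+y]-w[\varphi]-G''y\big\|\le C\|y\|\,\|y\|_\infty\le C\|y\|^{5/3},\qquad\varphi,\varphi+y\in\cC-\cC .
\end{equation}

\subsection{The kernel}
To a pair $\eta,\eta'\in\Omega_N$ we associate a function $\nu:\T_N\to\Z$ with $\nu_i-\nu_{i-1}=\eta_i-\eta_i'$.
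It is defined up to an additive integer.

\begin{prop}\label{prop_kernel}
There is a matrix $\cK$ with positive entries that commutes with $\cL_N$ and satisfies
\begin{equation}\label{eq_K_size}
\log\cK(\eta,\eta')=NG(h^\eta-h^{\eta'})+O(1).
\end{equation}
Moreover, if $\tilde\nu$ is associated with $\tilde\eta,\tilde\eta'$ and $|\tilde\nu-\nu|\le1$, then
\begin{equation}\label{eq_K_ratio}
\log\frac{\cK(\tilde\eta,\tilde\eta')}{\cK(\eta,\eta')}=\frac1N\sum_i(\tilde\nu_i-\nu_i)\Big(w[h^\eta-h^{\eta'}](i/N)+O(N^{-1})\Big).
\end{equation}
\end{prop}

\begin{proof}
If $\alpha=0$, the rows and columns of $\cL_N$ sum to zero and $\cK\equiv1$ works.
Let $\alpha\neq0$.

\emph{A local identity.}
Write $e^{\phi(u)}=e^{\theta u}b(u)$.
The function $b$ extends to an entire function with $b(u+\frac1N)+b(u-\frac1N)=2\cosh(E/N)b(u)$.
For $c\in\mathbb C$ put
\[
u_i=c+\frac{\nu_i}N,\qquad F(\nu,c)=\prod_ie^{\theta u_i}b(u_i),\qquad D_i=\frac{b(u_i+\frac1N)-b(u_i-\frac1N)}{2b(u_i)} .
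\]
A jump from $i$ to $i+1$ lowers $\nu_i$ by one if it occurs in $\eta$, and raises it by one if it occurs in $\eta'$.
Acting with $\cL_N$ on $\eta$ therefore multiplies $F$ by $N^2\sum_i(\eta_{i+1}-\eta_i)D_i$.
The transpose of $\cL_N$ is obtained by changing the sign of $\theta$, and acting with it on $\eta'$ multiplies $F$ by $N^2\sum_i(\eta'_i-\eta'_{i+1})D_i$.
The difference of the two factors is
\begin{equation}\label{eq_local}
-N^2\sum_i(\eta_i+\eta'_i)(D_i-D_{i-1})=-N^2\sum_i(D_i-D_{i-1})=0,
\end{equation}
because $\eta_i+\eta_i'=1$ whenever $\nu_i\ne\nu_{i-1}$.
By continuity, the two actions on $F$ agree for every $c$.
It remains to average over $c$ so as to remove the additive constant in $\nu$.

\emph{Definition for $\alpha>0$.}
Let $\cK$ be the sum of $F(\nu,c)$ over those $c\in N^{-1}\Z$ for which all $\theta u_i$ are negative.
For $c\in N^{-1}\Z$, $F(\nu,c)$ vanishes unless all $u_i$ have the same strict sign.
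Any two of the functions $\nu$ that enter the local identity agree at some site.
The sign constraint thus keeps or removes all its non-zero terms at once, and $\cK$ commutes with $\cL_N$.

\emph{Definition for $\alpha<0$.}
Let $t_*=\pi/(2E)$ and
\[
\cK(\eta,\eta')=\int_\R F(\nu,c_0+\ii t)\,\Upsilon(c_0+\ii t)\,dt,\qquad \Upsilon(c)=\Big(1-\frac{\cos(2\pi Nc)}{\cosh(2\pi Nt_*)}\Big)^{-1},
\]
where $-Nc_0\in(\Z+\frac12)\cap[\min\nu-\frac12,\max\nu+\frac12]$.
This number is real.
The weight $\Upsilon$ has period $1/N$, and simple poles at $N^{-1}\Z\pm\ii t_*$ with bounded residues.
The function $F$ vanishes at $-\nu_i/N\pm\ii t_*$, and $\nu$ takes all integer values between its extremes.
So $\cK$ depends neither on $c_0$ nor on the additive constant in $\nu$.
The choice $-Nc_0=\min\nu+\frac12$ remains allowed when one $\nu_i$ changes by $\pm1$.
Integrating the local identity on this line gives the commutation.

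\emph{Asymptotics.}
Let $c^*$ be the real critical point of $c\mapsto\sum_i\phi(c+\nu_i/N)$, and let $u_i^*=c^*+\nu_i/N$.
Comparing Riemann sums with integrals gives $\sum_i\phi(u_i^*)=NG+O(1)$ and $\phi'(u_i^*)=w(i/N)+O(1/N)$.
We claim that, up to a relative error $e^{-cN}$, only a small fixed neighbourhood of $c^*$ contributes to $\cK$.
For $\alpha>0$ this follows from the strict concavity of $\phi$.

For $\alpha<0$, move $c_0$ to the point of $N^{-1}(\Z+\frac12)$ closest to $c^*$.
At any pole that contributes, the numbers $x_i=\Re u_i$ have a common sign and lie between $0$ and $u_i^*+O(1/N)$.
There $|F|=\prod_ie^{\theta x_i}\sinh(E|x_i|)$.
Each factor increases with $|x_i|$, because $|\theta|<E$.
Hence $|F|\le e^{-cN}F(\nu,c^*)$ at these $O(N)$ poles.
On the new line, $0<\Upsilon\le\min\{1,Ce^{-2\pi N(|t|-t_*)}\}$, and $\Upsilon=1+O(e^{-cN})$ for $|t|\le t_*/2$.
The claim then follows from $|\cosh E(x+\ii t)|^2=\cosh^2(Ex)-\sin^2(Et)$.

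Laplace's method now gives positivity, and gives~\eqref{eq_K_size} after multiplication of $\cK$ by a constant.
It also shows that the normalised (possibly complex) measure $\mathfrak m$ defined by $F$ near $c^*$ satisfies $\int(c-c^*)\,d\mathfrak m=O(1/N)$ and $\int|c-c^*|^2d|\mathfrak m|=O(1/N)$.
The ratio in~\eqref{eq_K_ratio} equals $\int e^{\Psi}d\mathfrak m+O(e^{-cN})$, where $\Psi(c)=\sum_i[\phi(c+\tilde\nu_i/N)-\phi(c+\nu_i/N)]$.
The function $\Psi$ and its first two derivatives are $O(N^{-1}\sum_i|\tilde\nu_i-\nu_i|)$.
Expanding at $c^*$ proves~\eqref{eq_K_ratio}.
\end{proof}

Since $\cK\psi_N$ is a positive eigenvector of $\cL_N$, it is a multiple of $\psi_N$.
The same holds for $\hat\psi_N\cK$.
The stochastic matrix $P(\eta,\eta')\propto\cK(\eta,\eta')\psi_N(\eta')$ therefore commutes with $L_N$ and preserves $\mu_N$.
Let $(\eta^n)_{n\in\Z}$ be the corresponding stationary chain.

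We have $\psi_N(\tilde\eta)/\psi_N(\eta)=\sum_{\eta'}P(\eta,\eta')\cK(\tilde\eta,\eta')/\cK(\eta,\eta')$.
By~\eqref{eq_K_ratio}, the driven process jumps from $\eta$ to $\eta^{i,i+1}$ at rate
\begin{equation}\label{eq_rates}
N^2c_i\Big[1+\frac{\eta_i-\eta_{i+1}}N\,E^\eta(i/N)+O(N^{-2})\Big],\qquad E^\eta=\theta-\E\big[w[h^{\eta^0}-h^{\eta^1}]\,\big|\,\eta^0=\eta\big].
\end{equation}

\subsection{Large deviations}
The next lemma is a discrete instance of weak KAM theory, compare~\cite{Ana}.

\begin{lemm}\label{lemm_LD}
Every subsequence of values of $N$ has a further subsequence along which the following holds.
There are $\fa\in\R$ and a Lipschitz, translation invariant function $V$ on $\cC$ with
\begin{equation}\label{eq_KAM}
V(h)=\max_{\tilde h\in\cC}\big[\cA(h,\tilde h)+V(\tilde h)\big],\qquad\cA(h,\tilde h):=G(h-\tilde h)-S[\tilde h]-\fa .
\end{equation}
Call $(h_n)_{n\in\Z}$ \emph{calibrated} if $V(h_n)=\cA(h_n,h_{n+1})+V(h_{n+1})$ for all $n$.
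Calibrated sequences form a non-empty compact set.
Any neighbourhood of the set of their pairs $(h_0,h_1)$ contains $(h^{\eta^0},h^{\eta^1})$ with probability at least $1-e^{-cN}$.
\end{lemm}

\begin{proof}
By Stirling's formula and Varadhan's lemma, $N^{-1}\log\sum_\eta2^{-N}e^{N\Phi(h^\eta)}$ converges to $\max(\Phi-S)$ for continuous $\Phi$.
The corresponding upper bound holds for sums restricted to closed sets.

The functions $h\mapsto N^{-1}\log\sum_\eta e^{NG(h-h^\eta)}\psi_N(\eta)$ are uniformly Lipschitz and invariant under $\tau_{1/N}$.
After subtraction of constants, they converge along a subsequence to some $V$.
By~\eqref{eq_K_size} and the eigenvalue equation for $\cK$, $N^{-1}\log\psi_N(\eta)=V(h^\eta)+o(1)$ up to normalisation, and~\eqref{eq_KAM} holds.
In the same way $\hat\psi_N$ gives a function $\hat V$ such that $\hat V+S$ is continuous and $\hat V(\tilde h)=\max_h[\hat V(h)+\cA(h,\tilde h)]$.

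The law of $(\eta^0,\eta^1)$ is proportional to $\hat\psi_N(\eta^0)\cK(\eta^0,\eta^1)\psi_N(\eta^1)$.
It thus concentrates exponentially on the maximisers of $\hat V(h_0)+\cA(h_0,h_1)+V(h_1)$, and this maximum equals $\max(\hat V+V)$.
Extend such a pair forwards with maximisers for $V$, and backwards with maximisers for $\hat V$.
Then $\hat V(h_n)+\cA(h_n,h_{n+1})+V(h_{n+1})=\max(\hat V+V)$ for all $n$, so the sequence is calibrated.
Compactness follows from the lower semicontinuity of $S$.
\end{proof}

For any sequence $(h_n)$ in $\cC$, let $w_n=w[h_n-h_{n+1}]$.
With $\logit r=\log\frac r{1-r}$, let $p_n:\T\to(0,1)$ be the function of mean $\bar\rho$ such that $(\logit p_n)'=w_{n-1}-w_n$.
Define the \emph{residual}
\begin{equation}\label{eq_res}
\res_n=\|h_n-\partial^{-1}p_n\|+|\ip{w_{n-1}}{p_n}| .
\end{equation}
Calibrated sequences have zero residuals.
Indeed, $h_n$ maximises $G(h_{n-1}-h)+G(h-h_{n+1})-S[h]$.
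As $S$ is convex, it also maximises $\ip{w_n-w_{n-1}}h-S[h]$, which gives $\bar\rho+h_n'=p_n$.
As $V$ and $S$ are translation invariant, $x\mapsto G(h_{n-1}-\tau_xh_n)$ is maximal at $0$, which gives $\ip{w_{n-1}}{p_n}=0$.

\section{The optimal profile}\label{sec_profile}
If $\alpha\ge0$, the only calibrated sequence is $h_n\equiv0$.
Indeed, Jensen's inequality gives $G\le G(0)$, and~\eqref{eq_KAM} gives $\cA(0,0)\le0$.
Hence $0\le S[h_{n+1}]-S[0]\le V(h_{n+1})-V(h_n)$.
Summing shows first that $h_n\to0$ as $n\to\pm\infty$, and then that every $h_n$ vanishes.

From now on in this section, $\alpha<0$.
Put $\beta=2E$ and $\bar\xi=(1-\theta/E)/2\in(0,1)$, so that $-\alpha=\beta^2\sigma(\bar\xi)$.

\subsection{The lattice equation and its rotation number}
Given a calibrated sequence, let $r_{2n}=\bar\rho+h_n'$ and $r_{2n+1}=\bar\xi+w_n/\beta$.
Then $\logit r_{2n+1}=\beta(h_n-h_{n+1})+\mathrm{const}$, and the vanishing of the residuals reads
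\begin{equation}\label{eq_lattice}
r_j'=\beta\,\sigma(r_j)\,(r_{j-1}-r_{j+1}),\qquad\int_\T r_jr_{j+1}=\bar\rho\bar\xi,\qquad j\in\Z .
\end{equation}
The first equation already implies that $\int r_jr_{j+1}$ does not depend on $j$.
By a \emph{solution} we mean a sequence of functions $r_j:\T\to(0,1)$ that satisfies~\eqref{eq_lattice}, with mean $\bar\rho$ for even $j$ and $\bar\xi$ for odd $j$.
Solutions are smooth and uniformly bounded away from $0$ and $1$.
They form a compact set for uniform convergence of each $r_j$, and each is determined by $(r_0,r_1)$.

For $z\in\mathbb C$ and $\zeta=z^2$, define
\[
U_j=\beta\begin{pmatrix}\frac12(\zeta+r_j-r_{j+1})&-zr_j\\ z(1-r_{j+1})&-\frac12(\zeta+r_j-r_{j+1})\end{pmatrix},\qquad
B_j=\frac1{\sqrt{\sigma(r_{j+1})}}\begin{pmatrix}0&r_{j+1}\\r_{j+1}-1&z\end{pmatrix}.
\]
Multiplying out shows that the differential equation for $r_{j+1}$ is equivalent to
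\begin{equation}\label{eq_Lax}
B_j'=U_{j+1}B_j-B_jU_j .
\end{equation}
Consider the monodromy matrix of $\Psi'=U_j\Psi$ from $x$ to $x+1$.
Let $\Delta$ be its trace and $M_j(x)$ its traceless part.
By~\eqref{eq_Lax}, $\Delta$ depends neither on $j$ nor on $x$, and
\begin{equation}\label{eq_M}
M_{j+1}B_j=B_jM_j,\qquad M_j'=[U_j,M_j].
\end{equation}
The diagonal entries of the monodromy are even entire functions of $z$, and the other two are odd.
In particular $\Delta$ is an entire function of $\zeta$.
The matrix $U_0$ is diagonal at $z=0$, and has the eigenvector $(1,1)$ at $z=1$.
Hence
\begin{equation}\label{eq_special}
\begin{gathered}
M_0|_{z=0}=\sinh(f_0)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad M_0|_{z=1}\binom11=\sinh(f_1)\binom11,\\
\Delta(0)=2\cosh f_0,\qquad\Delta(1)=2\cosh f_1,
\end{gathered}
\end{equation}
where $f_0=\beta(\bar\rho-\bar\xi)/2$ and $f_1=\beta(1-\bar\rho-\bar\xi)/2$.

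For $z>0$, the \emph{rotation number} is $k(\zeta)=\lim_{x\to\infty}x^{-1}\arg\Psi(x)$, where $\Psi$ is any non-zero real solution of $\Psi'=U_j\Psi$.
It depends continuously on $(r_j,r_{j+1})$.
It is non-negative, since $\Psi$ can only cross the axes anticlockwise.
It does not depend on $j$, since $x\mapsto B_j(x)$ is a contractible loop in $SL_2(\R)$.
We call a solution \emph{admissible} if $k(\zeta)\le\pi$ for all $\zeta>0$.

\begin{lemm}\label{lemm_adm}
The solution associated with a calibrated sequence is admissible.
\end{lemm}

\begin{proof}
Suppose first that $r_0=\mathbf 1_{[0,\bar\rho]}$, with $r_1$ arbitrary.
Then $U_0$ has the eigenvector $(1,z)$ on $[0,\bar\rho]$ and the eigenvector $(0,1)$ on $(\bar\rho,1)$.
The solution $\Psi$ issued from $(1,z)$ does not turn on the first interval, and turns by less than $\pi$ on the second.
So $k\le\pi$.
Now take a path of finite length from $h^\square=\partial^{-1}\mathbf 1_{[0,\bar\rho]}$ that maximises the sum of the $\cA$'s for its endpoints.
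It satisfies the differential equation in~\eqref{eq_lattice} at all interior indices.
By~\eqref{eq_Lax}, its last pair of profiles also has $k\le\pi$.
We show that a calibrated sequence can be approximated by such pairs.

For $S[h]<\infty$, let $\cU_l(h)$ be the maximal value of a path of length $l$ from $h^\square$ to $h$.
These functions are uniformly bounded above by~\eqref{eq_KAM}, and below by following a calibrated sequence.
The functions $\cU_l+S$ are uniformly Lipschitz.
The function $\cU=\limsup_l\cU_l$ satisfies $\cU(\tilde h)\ge\cU(h)+\cA(h,\tilde h)$.
Along a calibrated sequence, $(\cU+V)(h_n)$ is therefore bounded and non-decreasing.
Replace the sequence by a limit of its shifts towards $+\infty$, which does not change $k$.
We may then assume $\cU(h_1)=\cU(h_0)+\cA(h_0,h_1)$.

Take optimal paths from $h^\square$ to $h_0$, of diverging lengths, whose values converge to $\cU(h_0)$ and whose penultimate points converge to some $\hat h$.
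Then $\cU(h_0)\le\cU(\hat h)+\cA(\hat h,h_0)$.
It follows that, for every $h$,
\[
\cA(\hat h,h_0)+\cA(h_0,h_1)\ge\cU(h_1)-\cU(\hat h)\ge\cA(\hat h,h)+\cA(h,h_1).
\]
The optimality of $h_0$ gives $w[\hat h-h_0]=w_0+(\logit r_0)'=w_{-1}$.
The last pairs of profiles of these paths thus converge to $(r_{-1},r_0)$, and $k\le\pi$ by continuity.
\end{proof}

\subsection{The Floquet exponent}
We use standard facts on Jacobi matrices, for which we refer to~\cite{Teschl}.
Fix a solution and $x\in\T$.
Up to a scalar factor, $B_j$ is the transfer matrix of
\[
r_j\psi_{j+1}+(1-r_j)\psi_{j-1}=z\psi_j .
\]
The left-hand side is the transition operator of a birth and death chain.
It is conjugate to the Jacobi matrix $J$ with zero diagonal and off-diagonal entries $\sqrt{u_j}$, where $u_j=r_j(1-r_{j+1})$.
In particular $\|J\|\le1$.
Let $g_{ij}$ be the entries of $(z-J)^{-1}$.
For $z\notin[-1,1]$, let $\psi^\pm$ be the Weyl solutions at $\pm\infty$, which do not vanish, and let $\Psi_j^\pm=(\psi_j^\pm,\psi^\pm_{j+1})$.
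The matrix $\Gamma_j$ defined by $\Gamma_j\Psi^\pm_j=\pm\Psi_j^\pm$ is
\begin{equation}\label{eq_Gamma}
\Gamma_j=\begin{pmatrix}1+2\sqrt{u_j}\,g_{j,j+1}&-2r_j\,g_{jj}\\2(1-r_{j+1})\,g_{j+1,j+1}&-1-2\sqrt{u_j}\,g_{j,j+1}\end{pmatrix}.
\end{equation}
The flows of $\Psi'=U_j\Psi$ are bounded uniformly in $j$ and are intertwined by the $B_j$.
They therefore preserve the two Weyl directions, which are characterised by their growth in $j$.
So $\Psi^\pm_j$ are eigenvectors of the monodromy, with eigenvalues $e^{\pm f}$, and
\begin{equation}\label{eq_f}
M_j=\sinh(f)\,\Gamma_j,\qquad\Delta=2\cosh f,\qquad f(\zeta)=\beta\int_\T\Big[\frac{\zeta+r_0-r_1}2-zr_0\frac{\psi_1^+}{\psi_0^+}\Big].
\end{equation}
The function $f$ is analytic on $\mathbb C\setminus[0,1]$ and real on $\R\setminus[0,1]$.
The ratio $\psi_1^+/\psi_0^+$ has negative imaginary part when $\Im z>0$, and equals $(1-r_1)(z^{-1}+u_1z^{-3}+\cdots)$ at infinity.
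With~\eqref{eq_lattice}, this gives
\begin{equation}\label{eq_f_infty}
\frac{f(\zeta)}\beta=\frac\zeta2+\bar\rho\bar\xi-\frac{\bar\rho+\bar\xi}2-\frac1\zeta\int_\T u_0u_1+O(\zeta^{-2}).
\end{equation}

\begin{lemm}\label{lemm_f}
All admissible solutions have the same function $f$.
One has $\sinh f=H\sqrt R$, where $H$ is entire and $R$ is a monic polynomial in $\zeta$ with simple zeros, all in $[0,1]$.
\begin{itemize}
\item In the sub-critical case, $R$ has degree two and $H$ has no zero in $[0,1]$.
\item In the super-critical case, $R$ has four zeros $\zeta_1<\dots<\zeta_4$, and $k=\pi$ on $[\zeta_2,\zeta_3]$.
The only zero of $H$ in $[0,1]$ is a simple zero $\zeta_0\in(\zeta_2,\zeta_3)$.
\end{itemize}
\end{lemm}

\begin{proof}
\emph{Step 1: bands and gaps.}
Since $\Delta^2-4=4\sinh^2f$, the zeros of odd order of $\Delta^2-4$ lie in $[0,1]$.
Their number is finite and even.
It is not zero, for otherwise $e^f$ would be entire and $f$ affine, contrary to~\eqref{eq_f_infty}.
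Call them $\zeta_1<\dots<\zeta_{2\mathsf g+2}$.
Let $R=\prod_i(\zeta-\zeta_i)$, with $\sqrt R\sim\zeta^{\mathsf g+1}$, so that $H=\sinh f/\sqrt R$ is entire.
The $\mathsf g+1$ intervals where $R\le0$ are the \emph{bands}, and the $\mathsf g$ intervals between them are the \emph{gaps}.

The function $Q=f'\sqrt R=\Delta'/(2H)$ is entire.
By~\eqref{eq_f_infty} it is a real polynomial of degree $\mathsf g+1$.
So $f$ extends continuously to the closed upper half-plane.
Its real part $\kappa$ vanishes on the bands.
Its imaginary part is a constant in $\pi\Z$ on each gap, and is zero outside $[\zeta_1,\zeta_{2\mathsf g+2}]$.

As in~\cite{JM}, this imaginary part is the rotation number.
To see this, let $\Im z>0$ and let $(\Psi_1,\Psi_2)$ solve $\Psi'=U_0\Psi$ in the direction $\Psi_0^+$.
Then $|\Psi_1+\ii\Psi_2|\ge|\Psi_1-\ii\Psi_2|$, and $f$ is the increment of $\log(\Psi_1+\ii\Psi_2)$ over a period.
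Both facts persist for a subsequential limit of normalised solutions as $z$ approaches the positive axis.
Multiply this limit by a constant so that $\Re\Psi\neq0$.
By the inequality, the angle of the real solution $\Re\Psi$ stays within $\pi/2$ of $\arg(\Psi_1+\ii\Psi_2)$.
Thus $f(\zeta+\ii0)=\kappa+\ii k$, with $0\le k\le\pi$.

\emph{Step 2: there is at most one gap.}
On a gap, $k$ equals one of its extreme values $0,\pi$.
So $k'$ has opposite signs just to the left and just to the right of the gap.
The sign of $\Im\sqrt R$ also changes from one band to the next.
Hence $Q$ has an even number of zeros in the closed gap.
It has at least one by Rolle's theorem, because $\kappa$ vanishes at both ends.
Therefore $2\mathsf g\le\mathsf g+1$, that is, $\mathsf g\le1$.

If $\mathsf g=0$, the zero of $Q$ is inside the band.
If $\mathsf g=1$, both zeros of $Q$ lie in $[\zeta_2,\zeta_3]$, so $k$ is strictly monotone on each band and equals $\pi$ on the gap.
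In both cases $f$ is increasing to the left and to the right of all the bands.
Thus $\kappa<0$ on the left, $\kappa>0$ on the right, and~\eqref{eq_special} gives
\begin{equation}\label{eq_f01}
f(0)=-|f_0|,\qquad f(1)=|f_1| .
\end{equation}

\emph{Step 3: the two cases.}
If $\mathsf g=0$, then $f^2$ is entire, and hence is the quadratic polynomial determined by~\eqref{eq_f_infty} and~\eqref{eq_f01}:
\[
f^2=\frac{\beta^2}4\big[(\zeta+\bar\rho-\bar\xi)^2-4\zeta\bar\rho(1-\bar\xi)\big].
\]
This is the value of $f^2$ for the constant solution.
Its minimum is $-\beta^2\sigma(\bar\rho)\sigma(\bar\xi)=\alpha\sigma(\bar\rho)$, so $\max k^2=-\alpha\sigma(\bar\rho)$.
In the super-critical case, $\mathsf g=0$ is therefore impossible.
In the sub-critical case the constant solution is admissible, and its function $H$ has no real zero.

If $\mathsf g=1$, then $f^2$ is analytic outside $[\zeta_2,\zeta_3]$ and jumps by $4\ii\pi\kappa$ across this interval.
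Let $\omega=1/(\zeta(1-\zeta))$.
The residues of $f^2\omega$ at $0$ and $1$ add up to $f_0^2-f_1^2$.
By~\eqref{eq_f_infty}, this is also the coefficient of $1/\zeta$ in its expansion at infinity.
Hence
\begin{equation}\label{eq_gap}
\int_{\zeta_2}^{\zeta_3}\kappa\,\omega=0 .
\end{equation}
So $\kappa$ changes sign in the gap.
Since $Q$ has only two zeros, both lie in the open gap, and $\kappa$ has exactly one zero $\zeta_0$ there, which is simple.
This proves the claim on the zeros of $H$.
Near $\zeta_2$ we have $f-\ii\pi\sim C\sqrt{\zeta-\zeta_2}$ with $C$ real, and $k\le\pi$ forces $C<0$.
Thus $\kappa<0$ on $(\zeta_2,\zeta_0)$ and $\kappa>0$ on $(\zeta_0,\zeta_3)$.

\emph{Step 4: uniqueness.}
By~\eqref{eq_gap}, $\kappa\omega$ has a primitive $\Phi$ on $(0,1)$ that vanishes on all bands.
The signs found above show that $\Phi\ge0$ where $k=0$, that $\Phi\le0$ where $k=\pi$, and that $\Phi=0$ elsewhere.
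These are the optimality conditions of a constrained equilibrium problem, of the kind behind the Douglas--Kazakov transition~\cite{DK,BBG}, and we conclude by the usual energy argument.

If $\tilde f$ comes from another admissible solution, then $(\Phi-\tilde\Phi)(k-\tilde k)\le0$.
By~\eqref{eq_f_infty} and~\eqref{eq_f01}, $F=\omega(f-\tilde f)$ is $O(\zeta^{-3})$ at infinity and has at worst inverse square root singularities at $0$ and $1$.
In particular $\int_\R\Im F=0$.
The area formula for a primitive of $F$ gives
\[
\iint_{\Im\zeta>0}|F|^2=\int_0^1(\Phi-\tilde\Phi)(k-\tilde k)\,\omega\le0 .
\]
Hence $f=\tilde f$.
\end{proof}

\subsection{The travelling wave}
\begin{prop}\label{prop_class}
In the sub-critical case, the only admissible solution is constant in $x$.

In the super-critical case, there is exactly one admissible solution with $M_0|_{\zeta=\zeta_0}=0$, up to translation.
We call it \emph{the wave}.
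It satisfies $r_{j+2}=\tau_sr_j$ for some $s$, and $\rho_*=r_0$ and $E_*=E(1-2r_1)$ have the shape and satisfy the equation stated in Proposition~\ref{prop_profile}.
For any other admissible solution, $\pm\sqrt{\zeta_0}$ are eigenvalues of $J$, and all limits of $(r_{j+2n})_j$ as $n\to\pm\infty$ are translates of the wave.
\end{prop}

\begin{proof}
Write $\rho=r_0$ and $\chi=1-r_1$.
The matrix $\sqrt R\,\Gamma_0=M_0/H$ is meromorphic in $z$, analytic outside $[-1,1]$, and of polynomial growth.
If it has no pole, it is a polynomial:
\begin{equation}\label{eq_abc}
\frac{M_0}H=\begin{pmatrix}a(\zeta)&-z\,b(\zeta)\\z\,c(\zeta)&-a(\zeta)\end{pmatrix},\qquad a^2-\zeta bc=R .
\end{equation}
By~\eqref{eq_special}, the numbers $a_0=a(0)$ and $a_*=a(1)-b(1)=c(1)-a(1)$ depend only on the parameters.

In the sub-critical case there is no pole, and~\eqref{eq_Gamma} gives $a=\zeta+a_0$, $b=2\rho$, $c=2\chi$.
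So $\rho$ and $\chi$ are constant.

Consider the super-critical case with $M_0|_{\zeta_0}=0$.
By~\eqref{eq_M}, this condition depends neither on $x$ nor on the index $j$.
Write $R=\zeta^4+R_3\zeta^3+R_2\zeta^2+\cdots$.
Equation~\eqref{eq_Gamma} and the coefficient of $\zeta^3$ in~\eqref{eq_abc} give
\begin{equation}\label{eq_abc2}
\begin{gathered}
a=\zeta^2+\big(2\rho\chi+\tfrac12R_3\big)\zeta+a_0,\\
b=2\rho(\zeta-1)+a(1)-a_*,\qquad c=2\chi(\zeta-1)+a(1)+a_* .
\end{gathered}
\end{equation}
Set $v=\beta(1+R_3/2)$, $\gamma_\pm=\frac12\big(v+\beta(a_0\pm a_*)\big)$ and
\[
I(\rho,\chi)=-\beta\sigma(\rho)\sigma(\chi)-v\rho\chi+\gamma_-\chi+\gamma_+\rho .
\]
The second equation in~\eqref{eq_M} gives $\partial_xb=\beta[(\zeta+\rho+\chi-1)b-2\rho a]$ and $\partial_xc=\beta[2\chi a-(\zeta+\rho+\chi-1)c]$.
The coefficients of $\zeta$ in these two equations, and the coefficient of $\zeta^2$ in~\eqref{eq_abc}, read
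\begin{equation}\label{eq_ODE}
\rho'=\partial_\chi I,\qquad\chi'=-\partial_\rho I,\qquad I(\rho,\chi)=\tfrac\beta4\big(\tfrac14R_3^2+2a_0-R_2\big).
\end{equation}
The first equation is~\eqref{eq_TW}.

At $\zeta=\zeta_2$ we have $\Delta=-2$, so $\Psi'=U_0\Psi$ has a real antiperiodic solution.
Its first component vanishes at some $x_0$.
At that point $M_0\binom01=0$, that is, $a(\zeta_2)=b(\zeta_2)=0$.
As $0<\zeta_2<1$, \eqref{eq_abc2} then determines $\rho\chi$ and $\rho$ at $x_0$.
By~\eqref{eq_ODE}, the solution is unique up to translation.
Applying this to $(r_{j+2})_j$ gives $r_{j+2}=\tau_sr_j$.

By the first equation in~\eqref{eq_ODE}, any period $1/l$ of $\rho$ is a period of $\chi$.
At a point of the gap with $\kappa\ne0$, the monodromy over this period is hyperbolic, so $\pi/l\in\pi\Z$.
Thus $\rho$ has minimal period one.
Eliminating $\chi$ from~\eqref{eq_ODE} gives
\[
(\rho')^2=(v\rho-\gamma_-)^2+\beta^2\sigma(\rho)^2+\sigma(\rho)(C_1+C_2\rho),
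\]
an equation of the form derived in~\cite{BD}.
As $\rho$ is analytic and not constant, $\rho''$ is a polynomial in $\rho$.
So $\rho$ is symmetric about each critical point, which gives the stated shape.

Finally, suppose $M_0|_{\zeta_0}\ne0$.
By~\eqref{eq_Gamma} and~\eqref{eq_f}, the resolvent of $J$ has poles at $\pm\sqrt{\zeta_0}$.
The entries of $M_j|_{\zeta_0}$ are then bounded multiples of products of entries of a square summable eigenvector, taken at $j$ and $j+1$.
They tend to $0$ as $j\to\pm\infty$.
This proves the last claim.
It also proves that the wave exists, since admissible solutions exist by Lemma~\ref{lemm_adm}.
\end{proof}

We use the wave to define $h_*=\partial^{-1}\rho_*$ and $s$.
The variational characterisation in Proposition~\ref{prop_profile} is checked in Section~\ref{sec_homoclinic}.
The sequence $(\tau_{ns}h_*)$ is calibrated, since the set of calibrated sequences is closed and invariant under shifts and translations.

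\subsection{Non-degeneracy}
We now linearise the residuals at $(\tau_{ns}h_*)$, for any sign of $\alpha$.
A dot denotes the derivative in the direction $y=(y_n)$.
Thus $\dot w_n=G_n''(y_n-y_{n+1})$, and $\dot p_n$ is the mean-zero solution of $(\dot p_n/\sigma(\rho_n))'=\dot w_{n-1}-\dot w_n$.
Put
\[
\lres_n(y)=\|y_n-\partial^{-1}\dot p_n\|+\big|\ip{\dot w_{n-1}}{\rho_n}+\ip{w_{n-1}}{\dot p_n}\big| .
\]
Since $w_n'=G_n''(e_n-e_{n+1})$, an integration by parts shows that $\lres_n(y)=0$ if and only if $\cE_n(y)=0$ and $\cW_{n-1}(y)=0$.
By translation invariance, this holds for $y=(e_n)$.

\begin{prop}\label{prop_rigid}
Let $(y_n)_{n\in\Z}$ have at most polynomial growth in $\cH$ and satisfy $\lres_n(y)=0$ for all $n$.
Then $y$ is a multiple of $(e_n)$.
\end{prop}

\begin{proof}
In the sub-critical case, either $\alpha=0$ and the claim is clear, or the roots of~\eqref{eq_char} are off the unit circle.
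Hence $y=0$.

In the super-critical case, $\dot r_{2n}=y_n'$ and $\dot r_{2n+1}=\dot w_n/\beta$ have mean zero, grow polynomially in the uniform norm, and solve the linearisation of~\eqref{eq_lattice}.
So~\eqref{eq_Lax} and~\eqref{eq_M} hold to first order, and the right-hand sides of~\eqref{eq_special} do not vary.
The variation of the trace of the monodromy is
\[
\dot\Delta=\int_\T\tr(M_0\dot U_0)=\beta H\int_\T\big[a(\dot\rho+\dot\chi)-\zeta(b\dot\chi+c\dot\rho)\big].
\]
The last integral is a polynomial of degree at most two.
Its coefficient of $\zeta^2$ vanishes, because $\int\rho$, $\int\chi$ and $\int\rho\chi$ do not vary.
It also vanishes at $0$ and $1$ by~\eqref{eq_special}.
Hence $\dot\Delta=0$, and therefore $\tr(M_j\dot M_j)=0$.

By~\eqref{eq_Gamma} and~\eqref{eq_abc}, the spectrum of $J$ is contained in $\Sigma=\{z\in\R:R(z^2)\le0\}$.
Outside $\Sigma$, the entries $g_{ij}$ decay exponentially in $|i-j|$.
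The formula $\dot g=g\dot Jg$ thus converges, and defines through~\eqref{eq_Gamma} matrices $\dot\Gamma_j$ which are analytic outside $\Sigma$ and grow polynomially in $j$.
The relations $\Gamma_{j+1}B_j=B_j\Gamma_j$ and $\Gamma_j^2=1$ hold for arbitrary sequences $(r_j)$.
Their linearisations therefore hold for finitely supported $\dot r$, and for our $\dot r$ by dominated convergence.

It follows that the traceless matrices $Z_j=\dot M_j-\sinh(f)\dot\Gamma_j$ satisfy $Z_{j+1}B_j=B_jZ_j$.
So the matrix of $Z_j$ in the basis $\Psi_j^\pm$ does not depend on $j$.
For large $z$, a non-zero off-diagonal entry would make $Z_j$ grow exponentially in one direction.
Hence $Z_j$ is a multiple of $\Gamma_j$.
Since $\tr(\Gamma_jZ_j)=0$, it vanishes.
By analytic continuation,
\[
\dot M_0/H=\sqrt R\,\dot\Gamma_0 .
\]
The left-hand side is analytic near $\Sigma$ by Lemma~\ref{lemm_f}, and the right-hand side is analytic outside $\Sigma$.
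Both are thus polynomial, with degrees and leading terms given by the linearisation of~\eqref{eq_Gamma}.

The derivation of~\eqref{eq_abc2} and~\eqref{eq_ODE} now applies to first order, with $R,a_0,a_*$ fixed.
So $(\dot\rho,\dot\chi)$ solves the linearised Hamiltonian system and is tangent to the level line of $I$.
The gradient of $I$ does not vanish on this non-constant orbit.
Hence $(\dot\rho,\dot\chi)$ is a constant multiple of $(\rho',\chi')$, and this determines all the $\dot r_j$.
\end{proof}

\section{Stability of the profile}\label{sec_stability}
\subsection{Proof of Proposition~\ref{prop_response}}
Write $y_n=y_n^\perp+\gamma_ne_n$ with $y_n^\perp\perp e_n$.
In the sub-critical case the $\gamma_n$ are absent.
Let $\mathcal X$ be the Hilbert space of sequences, modulo multiples of $(e_n)$, with
\[
\sum_n\Big(\|y_n^\perp\|_{\mathbb H^1}^2+|\gamma_{n+1}-\gamma_n|^2\Big)<\infty .
\]
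Finitely supported sequences are dense in $\mathcal X$.
On them, the second variation of $-\sum_n\cA(h_n,h_{n+1})$ is the symmetric form $\cQ(y,\tilde y)=\sum_n\ip{\cE_n(y)}{\tilde y_n}$.
It is non-negative because $(\tau_{ns}h_*)$ is calibrated.
From $\cE_n(e)=0$ we get $\ip{\cE_n(y)}{e_n}=\cW_{n-1}(y)-\cW_n(y)$, so that
\begin{equation}\label{eq_Q}
\cQ(y,\tilde y)=\sum_n\ip{\cE_n(y)}{\tilde y_n^\perp}+\sum_n(\tilde\gamma_{n+1}-\tilde\gamma_n)\,\cW_n(y).
\end{equation}
Both $\cE_n$ and $\cW_n$ are local and vanish on $(e_n)$.
Hence~\eqref{eq_Q} extends $\cQ$ to a bounded form on $\mathcal X$, which has finite range in the coordinates $(y_n^\perp,\gamma_{n+1}-\gamma_n)$.

This form is coercive.
Indeed, it becomes shift invariant once $\tau_{-ns}$ is applied to $y_n$.
The Fourier transform in $n$ turns it into a norm-continuous family of non-negative forms on $(\mathbb H^1\cap e^\perp)\oplus\mathbb C$, indexed by a circle.
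Each of them is a compact perturbation of a coercive form.
If they were not uniformly coercive, one of them would have a null vector.
By~\eqref{eq_Q}, this would give a sequence of at most linear growth, with $\lres_n=0$ for all $n$, that is not a multiple of $(e_n)$.
Proposition~\ref{prop_rigid} excludes this.

Given $y_0$, apply the Lax--Milgram theorem on the subspace of sequences that vanish for $n\le0$, with the linear form $\tilde y\mapsto-\ip{G_0''y_0}{\tilde y_1}$.
By~\eqref{eq_Q}, this gives a solution, and $\|y_1\|\le C\|y_0\|$.

For uniqueness, let $y$ be a solution with $y_0=0$, extended by zero to $n<0$.
By the equation, it grows polynomially in $\mathbb H^1$.
Let $\tilde y$ be obtained by setting its coordinates of index larger than $l$ to zero, and let $\mathcal N_l=\|\tilde y\|^2_{\mathcal X}$.
Formula~\eqref{eq_Q} gives $\cQ(y,\tilde y)=0$.
Therefore
\[
c\,\mathcal N_{l-3}\le\cQ(\tilde y,\tilde y)=\cQ(\tilde y-y,\tilde y)\le C(\mathcal N_{l+3}-\mathcal N_{l-3}).
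\]
So $\mathcal N_l$ grows exponentially unless $y=0$.

By uniqueness, $\cB e=G_0''(e_0-e_1)=-E_*'$.
Differentiating~\eqref{eq_TW} then gives $Ae=0$.\qed

\subsection{A stability estimate}
For a sequence $(h_n)$ in $\cC$, we measure the distance to the profile by
\[
d_n=\min_{x\in\T}\big(\|h_n-\tau_xh_*\|+\|h_{n+1}-\tau_{x+s}h_*\|\big).
\]
Its linear counterpart is $d^{\rm lin}_n(y)=\min_{\gamma\in\R}(\|y_n-\gamma e_n\|+\|y_{n+1}-\gamma e_{n+1}\|)$.

\begin{lemm}\label{lemm_stab}
There are $\delta,C>0$ and an integer $n_0$ with the following property.
If $l\geq1$ and $d_{m}\le\delta$ for $|m-n|\le ln_0$, then
\begin{equation}\label{eq_stab}
d_n\le2^{-l}\max_{|m-n|\le ln_0}d_m+C\sum_{j=1}^l2^{-j}\max_{|m-n|\le jn_0}\res_m .
\end{equation}
The same bound holds for $d^{\rm lin}$ and $\lres$, for any sequence in $\cH$.
\end{lemm}

\begin{proof}
By iteration it suffices to treat $l=1$ and $n=0$.
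If the claim fails, then for every integer $j$ there is a sequence such that $\bar d=\max_{|m|\le j}d_m$ satisfies
\[
\bar d\le1/j,\qquad d_0>\bar d/2,\qquad\max_{|m|\le j}\res_m\le\bar d/j .
\]
Translate it so that the minimum defining $d_0$ is attained at $x=0$, and let $y_n=(h_n-\tau_{ns}h_*)/\bar d$.
The triangle inequality gives $\|y_n\|\le C(1+|n|)$ for $|n|\le j$.
By~\eqref{eq_taylor}, $\lres_n(y)\to0$ for each $n$ as $j\to\infty$.
The map $y\mapsto\partial^{-1}\dot p_n$ is compact, so along a subsequence every $y_n$ converges in $\cH$.
By Proposition~\ref{prop_rigid}, the limit is $(\gamma e_n)$ for some $\gamma$.
Taking $x=-\gamma\bar d$ in the definition of $d_0$ gives $d_0=o(\bar d)$, a contradiction.
The linear case is proven in the same way, without the need for~\eqref{eq_taylor}.
\end{proof}

\subsection{Calibrated sequences and proof of Proposition~\ref{prop_profile}}\label{sec_homoclinic}
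Proposition~\ref{prop_class} leaves room for excursions that start from the wave and return to it.
We show that they are not calibrated.
If one were, repeating it would beat the wave at nearby parameters.

\begin{prop}\label{prop_calibrated}
The calibrated sequences are exactly the translates of $(\tau_{ns}h_*)$.
\end{prop}

\begin{proof}
Only the super-critical case remains.
Suppose that a calibrated sequence gives a solution $(r_j)$ that is not a translate of the wave.
By Proposition~\ref{prop_class}, $d_n\to0$ as $n\to\pm\infty$.
By~\eqref{eq_stab}, the convergence is exponential.
At each end, $r_j$ is therefore uniformly and exponentially close to a fixed translate of the wave.
Let $\mathfrak l(r)=\frac12\int_\T\log(4\sigma(r))$, and let $\mathfrak l_*$ be the value of $\mathfrak l(r_0)+\mathfrak l(r_1)$ for the wave.
Lemma~\ref{lemm_sum} gives $\gamma>0$ such that
\begin{equation}\label{eq_sum}
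\sum_{j=-2n}^{2n-1}\mathfrak l(r_j)=2n\,\mathfrak l_*+\gamma+o(1),\qquad n\to\infty .
\end{equation}

Let $\mathfrak s(r,\tilde r)=\beta\ip{\tilde r}{\partial^{-1}r}-S(r)$.
By Legendre duality, $G(\varphi)$ is the maximum of $\beta\ip\xi\varphi-S(\xi)$ over profiles $\xi$ of mean $\bar\xi$, attained at $\xi=\bar\xi+w[\varphi]/\beta$.
Together with~\eqref{eq_KAM}, this gives
\begin{equation}\label{eq_cycle}
\sum_{j=-2n}^{2n-1}\mathfrak s(\tilde r_j,\tilde r_{j+1})\le2n\,\fa
\end{equation}
for any profiles $\tilde r_j$ with the right means such that $\tilde r_{2n}$ is a translate of $\tilde r_{-2n}$.
Equality holds for the wave.
Since $(r_j)$ is calibrated, equality holds up to $O(e^{-cn})$ if $\tilde r_j=r_j$ for $j<2n$ and $\tilde r_{2n}$ is the translate of $r_{-2n}$ closest to $r_{2n}$.

For small $\eps$, let $T_\eps r=\frac12+(r-\frac12)/(1+\eps)$.
We mark with a superscript $\eps$ the objects associated with the parameters $\big((1+\eps)\beta,T_\eps\bar\rho,T_\eps\bar\xi\big)$, which are still super-critical.
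For profiles bounded away from $0$ and $1$, Taylor's formula gives
\begin{equation}\label{eq_deform}
(1+\eps)\,\mathfrak s^\eps(T_\eps r,T_\eps\tilde r)=\mathfrak s(r,\tilde r)-\eps\,\mathfrak l(r)+O(\eps^2).
\end{equation}
Let $r^\eps$ be the wave for the new parameters.
Its limit points as $\eps\to0$ are admissible and satisfy $r_{j+2}=\tau_{x}r_j$ for some $x$.
By Proposition~\ref{prop_class}, they are translates of the wave.
For the original parameters, the heights of $r^\eps$ have residuals $O(\eps)$ and a distance $d_n$ that does not depend on $n$.
By~\eqref{eq_stab} this distance is $O(\eps)$, so $(r_0^\eps,r_1^\eps)$ is within $O(\eps)$ of a translate of the wave in $\mathbb L^2$.
Applying~\eqref{eq_cycle} and~\eqref{eq_deform} to $T_\eps^{-1}r^\eps$ yields
\[
(1+\eps)\fa^\eps\le\fa-\eps\,\mathfrak l_*+C\eps^2 .
\]
On the other hand, apply~\eqref{eq_cycle} with the new parameters to the profiles $T_\eps\tilde r_j$ built from $(r_j)$.
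By~\eqref{eq_sum} and~\eqref{eq_deform},
\[
2n(1+\eps)\fa^\eps\ge2n(\fa-\eps\,\mathfrak l_*)-\eps(\gamma+o(1))-Cn\eps^2-Ce^{-cn} .
\]
For $\eps=-n^{-2}$ and $n$ large, the last two bounds contradict each other.
\end{proof}

By~\eqref{eq_KAM}, $G(h-\tau_xh)-S[h]\le\fa$, with equality exactly when $(\tau_{nx}h)$ is calibrated.
Proposition~\ref{prop_profile} thus follows from Propositions~\ref{prop_class} and~\ref{prop_calibrated}.
The set of calibrated sequences does not depend on the subsequence in Lemma~\ref{lemm_LD}.
Hence the heights $h_n=h^{\eta^n}$ of the chain satisfy, for every $\eps>0$,
\begin{equation}\label{eq_conc}
\Prob(d_0>\eps)\le e^{-c(\eps)N}.
\end{equation}

\section{Fluctuations under the invariant measure}\label{sec_static}
From now on, $w_n,p_n,\res_n,d_n$ refer to the random sequence $h_n=h^{\eta^n}$.
We write $\|\cdot\|_{(q)}$ for the $\mathbb L^q$ norm of a random variable, and $q$ is any even integer.

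\subsection{Size of the residuals}
We adapt Chatterjee's use of exchangeable pairs for mean-field models~\cite{Cha}.
Let $\E'$ be the expectation over $\eta=\eta^0$ given all the other $\eta^n$.
The corresponding law is proportional to $\cK(\eta^{-1},\eta)\cK(\eta,\eta^1)$.
In this subsection, write $p(i)=p_0(i/N)$ and $\bar\eta_i=\eta_i-p(i)$.
Put $\bar\eta_{i,0}=1$ and $\bar\eta_{i,\ell}=\ell^{-1}\sum_{j=1}^\ell\bar\eta_{i+j}$ for $\ell\ge1$.
For $f:\T\to[-1,1]$, let
\[
\bar\Xi_\ell(f)=\frac1{\sqrt N}\sum_if(i/N)\,\bar\eta_i\,\bar\eta_{i,\ell}.
\]

\begin{lemm}\label{lemm_exchange}
For every $F:\Omega_N\to\R$ and $i\in\T_N$,
\begin{equation}\label{eq_exchange}
\big|\E'[\bar\eta_iF]\big|\le\frac CN\sum_j\E'\big|F(\eta^{i,j})-F(\eta)\big|+\frac CN\,\E'|F| .
\end{equation}
Moreover $\E'[\bar\Xi_\ell(f)^q]\le C_q$, and $\E'[\bar\Xi_\ell(f)^2]\le C(\ell^{-1}+N^{-1/2})$ for $1\le\ell\le N/2$.
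\end{lemm}

\begin{proof}
The $p(i)$ are bounded away from $0$ and $1$, and change by $O(1/N)$ under any exchange.
By~\eqref{eq_K_ratio}, moving a particle from $i$ to $j$ multiplies the conditional probability by $\exp[\logit p(j)-\logit p(i)+O(1/N)]$.
With $a_{ij}=\eta_i(1-\eta_j)(1-p(i))p(j)$, we get
\[
\E'[a_{ij}F]=\E'\big[a_{ji}\big(1+O(N^{-1})\big)F(\eta^{i,j})\big].
\]
Let $Z=N^{-1}\sum_j\eta_j(1-p(j))$.
It is bounded below and changes by $O(1/N)$ under an exchange.
Since $\sum_j\bar\eta_j=O(1)$, we have $N^{-1}\sum_j(a_{ij}-a_{ji})=Z\bar\eta_i+O(1/N)$.
Applying the previous display to $F/Z$ and averaging over $j$ proves~\eqref{eq_exchange}.

Write $\bar\Xi=\bar\Xi_\ell(f)$.
An exchange changes it by $O(N^{-1/2})$.
The average over $j$ of the change of $\bar\eta_{i,\ell}$ under $\eta\to\eta^{i,j}$, in absolute value, is $O(1/N)$.
Take $F=\bar\eta_{i,\ell}\bar\Xi^{q-1}$ in~\eqref{eq_exchange} and sum over $i$.
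This gives $\E'[\bar\Xi^q]\le C_q\E'[(1+|\bar\Xi|)^{q-1}]$, and hence the first bound.

By~\eqref{eq_exchange}, $\E'[\bar\eta_i\bar\eta_j]=O(1/N)$ for $i\ne j$.
So any average of $\ell$ distinct $\bar\eta_j$ with bounded weights has second moment $O(1/\ell)$.
The change of $\bar\Xi$ under a given exchange then has second moment $O(1/(N\ell))$.
The same computation with $q=2$ and the Cauchy--Schwarz inequality give the second bound.
\end{proof}

\begin{lemm}\label{lemm_residual}
For $n\ge1$, uniformly in $\eta^0$,
\begin{gather*}
\E\big[\|h_n-\partial^{-1}p_n\|_{\mathbb H^{1/4}}^q+\ip{w_{n-1}}{p_n}^q\,\big|\,\eta^0\big]\le C_qN^{-q/2},\\
\big\|\E[h_n-\partial^{-1}p_n\,|\,\eta^0]\big\|+\big|\E[\ip{w_{n-1}}{p_n}\,|\,\eta^0]\big|\le C/N .
\end{gather*}
\end{lemm}

\begin{proof}
Apply Lemma~\ref{lemm_exchange} at time $n$.
By the bound on $\bar\Xi_0$, the Fourier coefficient of order $j$ of $h_n-\partial^{-1}p_n$ has conditional $\mathbb L^q$ norm $O(N^{-1/2}/|j|)$.
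Minkowski's inequality gives the bound in $\mathbb H^{1/4}$.
The bound on the mean is~\eqref{eq_exchange} with $F=1$.

Let $\Theta=N^{-1}\sum_iw_{n-1}(i/N)\eta^n_i$.
As $w_{n-1}$ is Lipschitz, $\Theta-\ip{w_{n-1}}{p_n}$ is bounded by $C\|h_n-\partial^{-1}p_n\|+C/N$.
Its conditional mean is $O(1/N)$, by~\eqref{eq_exchange} with $F=w_{n-1}(i/N)$.
It remains to estimate $\Theta$ given $\eta^{n-1}$.

Shifting $\eta^n$ by one site to the right leaves $\psi_N(\eta^n)$ unchanged and changes $\Theta$ by $O(1/N)$.
It adds $\eta^n_i$ to $\nu_i$, so by~\eqref{eq_K_ratio} it multiplies $P(\eta^{n-1},\eta^n)$ by $e^{\Theta+O(1/N)}$.
This change of variables, applied to $\Theta^{q-1}$, gives
\[
\E\big[(e^\Theta-1)\Theta^{q-1}\,\big|\,\eta^{n-1}\big]\le\frac{C_q}N\,\E\big[(|\Theta|+N^{-1})^{q-2}\,\big|\,\eta^{n-1}\big].
\]
As $\Theta$ is bounded, $(e^\Theta-1)\Theta\ge c\,\Theta^2$, and the moment bound follows.
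Applied to the constant function, the change of variables gives $\E[e^\Theta|\eta^{n-1}]=1+O(1/N)$.
Hence $\E[\Theta|\eta^{n-1}]=O(1/N)$.
\end{proof}

\subsection{Tightness and linearisation of the rates}
By~\eqref{eq_stab}, \eqref{eq_conc}, Lemma~\ref{lemm_residual} and stationarity,
\[
\|d_0\|_{(q)}\le2^{-l}(2ln_0+1)\|d_0\|_{(q)}+C_{q,l}N^{-1/2}.
\]
Taking $l$ large gives
\begin{equation}\label{eq_tight}
\|d_0\|_{(q)}\le C_qN^{-1/2}.
\end{equation}
Define
\[
y^\perp(\eta)=\sqrt N\big(\tau_{-X(\eta)}h^\eta-h_*\big)\in e^\perp,\qquad y_n=\sqrt N\big(\tau_{-X(\eta^0)}h_n-\tau_{ns}h_*\big),
\]
so that $y_0=y^\perp(\eta^0)$.
The profile $p_n\in\bar\rho+\mathbb H^1$ is a Lipschitz function of $(h_{n-1},h_n,h_{n+1})\in\cC^3$.
Lemma~\ref{lemm_residual} and~\eqref{eq_tight} therefore give
\begin{equation}\label{eq_yn}
\big\|\,\|y_n\|_{\mathbb H^{1/4}}\big\|_{(q)}\le C_q(1+|n|).
\end{equation}
Let $\bar y_n=\E[y_n|\eta^0]$.
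Expand the two terms of the residual with~\eqref{eq_taylor}, take conditional expectations, and use the second bound of Lemma~\ref{lemm_residual}.
This gives
\begin{equation}\label{eq_ybar}
\|\lres_n(\bar y)\|_{(q)}\le C_q(1+n)^2N^{-1/3},\qquad n\ge1 .
\end{equation}

We also need the quadratic fields centred at the profile.
With $\tilde\eta_i=\eta_i-\rho_*(i/N-X(\eta))$, let
\[
\Xi_\ell(\eta,f)=\frac1{\ell\sqrt N}\sum_i\sum_{j=1}^\ell f(i/N)\,\tilde\eta_i\tilde\eta_{i+j},\qquad \Xi^*_\ell(\eta)=\sup_{\|f\|_{C^2}\le1}|\Xi_\ell(\eta,f)| .
\]

\begin{prop}\label{prop_static}
Under $\mu_N$, the following hold.
\begin{enumerate}
\item The variable $y^\perp$ is tight in $\cH$, and $\|y^\perp\|$ and $\Xi_1^*$ have bounded moments of all orders.
\item $\limsup_N\|\Xi^*_\ell\|_{(2)}\le C\ell^{-1/2}$.
\item $\big\|\sqrt N(\tau_{-X(\eta)}E^\eta-E_*)+\cB y^\perp(\eta)\big\|$ tends to $0$ in every $\mathbb L^q$.
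\end{enumerate}
\end{prop}

\begin{proof}
The claims on $y^\perp$ follow from~\eqref{eq_yn}.
Let $\Lambda=\|p_0-\tau_{X}\rho_*\|_{\mathbb H^1}$, which is $O(N^{-1/2})$ in every $\mathbb L^q$.
For fixed $\ell$, a summation by parts bounds $|\Xi_\ell(\eta^0,f)-\bar\Xi_\ell(f)|$ by
\[
C\|f\|_{C^1}\big[\sqrt N\Lambda(\Lambda+\res_0)+\ell N^{-1/2}\big],
\]
which tends to $0$ in every $\mathbb L^q$.
Expanding $f$ in Fourier series and using Lemma~\ref{lemm_exchange} gives the claims on $\Xi^*_\ell$.

By~\eqref{eq_yn}, $(\bar y_n)_{n\ge0}$ is tight in $\cH^{\mathbb N}$.
Almost surely, any limit in law has polynomial growth, and has $\lres_n=0$ for all $n\geq1$ by~\eqref{eq_ybar}.
Proposition~\ref{prop_response} then shows that $G_0''(\bar y_0-\bar y_1)-\cB\bar y_0\to0$ in probability, and so in every $\mathbb L^q$.
Item 3 follows from the definition~\eqref{eq_rates} of $E^\eta$ and from~\eqref{eq_taylor}.
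\end{proof}

\section{The limiting fluctuation process}\label{sec_dynamic}
In this section we prove Theorem~\ref{theo_main}.

\subsection{Drift and tightness}
Let $g\in\cH$ be smooth.
A jump from $i$ to $i+1$ changes $\ip{h^\eta}g$ by $-N^{-2}g(i/N)+O(N^{-4})$.
By~\eqref{eq_rates},
\[
L_N\ip{h^\eta}g=\ip{h^\eta}{g''}-\frac1N\sum_ic_i\,(gE^\eta)(i/N)+O(N^{-1}).
\]
With $\rho_*$ evaluated at $i/N-X(\eta)$, we have
\begin{equation}\label{eq_ci}
c_i=2\sigma(\rho_*)+\sigma'(\rho_*)(\tilde\eta_i+\tilde\eta_{i+1})-2\tilde\eta_i\tilde\eta_{i+1}+O(N^{-1}).
\end{equation}
In particular, seen from $X(\eta)$, the bounded step function defined by $(c_i)$ converges weakly to $2\sigma(\rho_*)$ in probability.

Split $E^\eta$ into $\tau_XE_*$ and a remainder.
For the first part we use~\eqref{eq_ci}, and the terms of order one combine through~\eqref{eq_TW}.
For the remainder we use item 3 of Proposition~\ref{prop_static}, the tightness of $\cB y^\perp$ in $\cH$ and the weak convergence of $(c_i)$.
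The result is
\begin{equation}\label{eq_drift}
\sqrt N\big(L_N\ip{h^\eta}g-v\ip{h^\eta}{g'}\big)=\ip{y^\perp(\eta)}{A^*\tau_{-X}g}+2\,\Xi_1(\eta,g\,\tau_XE_*)+o(1).
\end{equation}
The supremum of the error over all translates of $g$ tends to $0$ in every $\mathbb L^q(\mu_N)$.

Apply this with $g_t=\tau_{X_0+vt}g$.
The process $\ip{y^N_t}g-\ip{y_0^N}g$ is the time integral of~\eqref{eq_drift} plus a martingale $M^N_t(g)$.
By stationarity, the integrand is bounded in every $\mathbb L^q$, uniformly in time.
The martingale has jumps $O(N^{-3/2})$, and its predictable bracket grows at the bounded rate $N^{-1}\sum_ic_ig_t(i/N)^2+O(1/N)$.
Hence $\ip{y^N_\cdot}g$ is tight with continuous limits, and
\begin{equation}\label{eq_sup}
\sup_N\Big\|\sup_{t\le K}|\ip{y^N_t}g|\Big\|_{(q)}<\infty\qquad\text{for all }K,q .
\end{equation}
By Mitoma's criterion~\cite{Mitoma}, $y^N$ is tight.

Let $\delta_t\in(-\frac12,\frac12]$ be the representative of $X_t-X_0-vt$ modulo one, and write $y_t^\perp=y^\perp(\eta(t))$.
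Then $y_t^N=\tau_{\delta_t}y^\perp_t+\sqrt N(\tau_{\delta_t}h_*-h_*)$.
In the sub-critical case $\delta_t=0$.
In the super-critical case, the first Fourier coefficient of $h_*$ is not zero, since $\rho_*$ is even and decreasing on $[0,\frac12]$.
So~\eqref{eq_sup} shows that $\sqrt N\delta_t$ is bounded in every $\mathbb L^q$.
As $y_t^\perp$ is tight in $\cH$,
\begin{equation}\label{eq_split}
\big\|y^N_t-y^\perp_t+\sqrt N\delta_t\,e\big\|\longrightarrow0\quad\text{in every }\mathbb L^q,\text{ locally uniformly in }t .
\end{equation}
Since $Ae=0$, the drift of $\ip{y_t^N}g$ equals
\begin{equation}\label{eq_drift2}
\ip{y^N_t}{A^*g}+2\,\Xi_1(\eta(t),f_t)+o(1),\qquad f_t=\tau_{X_0+vt}(gE_*).
\end{equation}
The bracket of $M^N(g)$ converges to $2t\int\sigma(\rho_*)g^2$.

\subsection{The Boltzmann--Gibbs principle}
We show that $\int_0^t\Xi_1(\eta(u),f_u)\,du\to0$ in $\mathbb L^2$.
For fixed $j\ge1$, let
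\[
C_j(t)=N^{-1/2}\sum_if_t(i/N)\,\eta_i(t)\eta_{i+j}(t).
\]
The process $N^{-2}C_j$ and its explicit time derivative are $O(N^{-3/2})$.
Its jumps are $O(N^{-5/2})$, so its martingale part has variance $O(N^{-2})$.
The rates~\eqref{eq_rates} are $N^2c_i+O(N)$.
Up to $O(N^{-1/2})$, the drift of $N^{-2}C_j$ is therefore that for symmetric exclusion, namely
\[
2(C_2-C_1)\quad\text{if }j=1,\qquad2(C_{j+1}-2C_j+C_{j-1})\quad\text{if }j\ge2 .
\]
By induction, $\int_0^t(C_j-C_1)\,du\to0$ in $\mathbb L^2$ for every $j$.
Now $\Xi_\ell-\Xi_1=\ell^{-1}\sum_{j\le\ell}(C_j-C_1)+O(\ell N^{-1/2})$.
We may thus replace $\Xi_1$ by $\Xi_\ell$ in the time integral.
The claim follows from item 2 of Proposition~\ref{prop_static} by letting $\ell\to\infty$.

\subsection{Identification of the limit}
By~\eqref{eq_drift2} and the moment bounds, any limit point $y$ is such that
\[
M_t(g)=\ip{y_t}g-\ip{y_0}g-\int_0^t\ip{y_u}{A^*g}\,du
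\]
is a continuous martingale with bracket $2t\int\sigma(\rho_*)g^2$.
This holds for smooth $g$, and by density for $g\in\mathbb H^2$.
The operator $A^*$ is a lower order perturbation of the Laplacian.
It has compact resolvent and generates an analytic semigroup, which preserves $e^\perp$ because $Ae=0$.
By L\'evy's characterisation and variation of constants, $y$ solves~\eqref{eq_OU} with a noise independent of $y_0$:
\begin{equation}\label{eq_mild}
\ip{y_t}g=\ip{y_0}{e^{tA^*}g}+\int_0^t\big\langle\sqrt{2\sigma(\rho_*)}\,e^{(t-u)A^*}g,\,dW_u\big\rangle .
\end{equation}

For $g\in e^\perp$, the law of $\ip{y_t}g$ does not depend on $t$, by~\eqref{eq_split} and stationarity.
Take for $g$ a complex eigenvector of $A^*$ in $e^\perp$.
The variance of the stochastic integral in~\eqref{eq_mild} must stay bounded, so the eigenvalue has negative real part.
The semigroup therefore decays exponentially on $e^\perp$.
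Letting $t\to\infty$ in~\eqref{eq_mild} shows that $y_0\in e^\perp$ is Gaussian with covariance~\eqref{eq_cov}.
The limit is thus unique, and moments converge by~\eqref{eq_sup}.

In the super-critical case, $X(\eta)$ is unique when $h^\eta$ is close to a translate of $h_*$.
By~\eqref{eq_conc}, the law of $(X(\eta(0)),y^N)$ is then invariant under a shift of its first component by $1/N$, up to an exponentially small error.
This gives the last claim of Theorem~\ref{theo_main}.\qed

\section{Long time behaviour of the wave}\label{sec_long}
We now prove Theorem~\ref{theo_phase}, so the parameters are super-critical.
The operator $A^*$ has range in $e^\perp$ and is invertible on $e^\perp$.
This gives the existence and uniqueness of $g_*$.

A function is called \emph{negligible} if its $\mathbb L^2(\mu_N)$ norm is $O(N^{-j})$ for every $j$, and an event is negligible if its probability is.
The total jump rate is $O(N^3)$.
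So visiting a negligible set before a time polynomial in $N$ is a negligible event.
Let $n_*=\lfloor\log^3N\rfloor$.

\subsection{Mixing of the chain}
\begin{lemm}\label{lemm_mix}
If $F:\Omega_N\to[-1,1]$ is translation invariant, then $P^{n_*}F-\mu_N(F)$ is negligible.
\end{lemm}

\begin{proof}
Let $l=\lceil\log_2N\rceil$ and $n_1=ln_0+1$, with $n_0,\delta$ from Lemma~\ref{lemm_stab}.
Call $\eta$ good if $\Prob(\max_{0\le n\le2n_1}d_n>\delta\,|\,\eta^0=\eta)\le1/8$.
By~\eqref{eq_conc}, bad configurations are exponentially unlikely.
From a good configuration, \eqref{eq_stab} and Lemma~\ref{lemm_residual} give $d_{n_1}\le K/\sqrt N$ with probability at least $3/4$, for a constant $K$.
So $\eta^{n_1}$ belongs with probability at least $1/2$ to
\[
\mathcal O=\big\{\eta:\ \Prob(d_0\le K/\sqrt N\,|\,\eta^0=\eta)\ge1/2\big\}.
\]
Take $\eta,\tilde\eta\in\mathcal O$, and translate each so that $|X|\le1/N$.
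Their heights then differ by $O(N^{-1/2})$.
Both $P(\eta,\cdot)$ and $P(\tilde\eta,\cdot)$ give mass at least $1/2$ to the set of configurations whose height is within $4K/\sqrt N$ of $\tau_sh_*$.
By~\eqref{eq_K_size} and the boundedness of $G''$, the logarithm of the ratio of these two laws has bounded oscillation on this set.
The two laws thus overlap by a fixed positive amount.

Two chains issued from good configurations can therefore be coupled, modulo translations, in $n_1+1$ steps with probability at least some $c>0$.
Start two chains independently from $\mu_N$ and repeat this attempt.
They remain uncoupled at time $n_*$ with probability at most $(1-c)^{\lfloor n_*/(n_1+1)\rfloor}+2n_*\mu_N(\text{bad})$, which is negligible.
\end{proof}

\subsection{A corrector for the position}
For $x\in\T$, let $[x]$ be its representative in $(-\frac12,\frac12]$.
The drift of $X_t$ is $b(\eta(t))$, where $b(\eta)=\sum_{\eta'}L_N(\eta,\eta')[X(\eta')-X(\eta)]$.
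Define
\[
v_N=\mu_N(b),\qquad\mathcal R(\eta)=\E\Big[\,[X(\eta^{n_*})-X(\eta^0)-n_*s]\ \Big|\ \eta^0=\eta\Big].
\]

\begin{lemm}\label{lemm_corrector}
One has $\|\mathcal R\|_{(q)}\le C_qN^{-1/2}$, and $b+L_N\mathcal R-v_N$ is negligible.
\end{lemm}

\begin{proof}
Expanding the condition that defines $X$ gives
\begin{equation}\label{eq_X}
\sqrt N\,[X(\eta^n)-X(\eta^0)-ns]=-\frac{\ip{y_n}{e_n}}{\|e\|^2}+O\Big(\frac{\|y_n\|^2}{\sqrt N}\Big).
\end{equation}
In view of~\eqref{eq_yn}, the first claim reduces to a bound on $\|\bar y_{n_*}\|$ in $\mathbb L^q$.
The linear version of Lemma~\ref{lemm_stab}, with~\eqref{eq_yn} and~\eqref{eq_ybar}, gives
\[
\|d_n^{\rm lin}(\bar y)\|_{(q)}\le C_q(1+n)^3\big(2^{-n/n_0}+N^{-1/3}\big).
\]
The sum of these bounds over $n\le n_*$ is bounded.
This suffices, since $\|\bar y_{n+1}\|\le\|\bar y_n\|+d_n^{\rm lin}(\bar y)$.

For the second claim, fix $\eta$.
Apply $L_NP^{n_*}=P^{n_*}L_N$ to the function $[X(\cdot)-X(\eta)-n_*s]$, and evaluate the result at $\eta$.
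If $[\cdot]$ were additive, the left-hand side would be $b+L_N\mathcal R$ and the right-hand side would be $P^{n_*}b$.
Additivity can only fail if the increment over one jump of the driven process, or the centred increment over the $n_*$ steps of the chain, is at least $1/4$ in absolute value.
By~\eqref{eq_conc}, \eqref{eq_yn} and~\eqref{eq_X}, these cases contribute a negligible amount.
Finally, $b=O(N^3)$, and $b$ agrees with a translation invariant function outside an exponentially unlikely set.
By Lemma~\ref{lemm_mix}, $P^{n_*}b-v_N$ is negligible.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{lemm_corrector}, up to an error that is negligible uniformly on time intervals of polynomial length,
\[
X_t-X_0-v_Nt=\mathcal M_t+\mathcal R(\eta(0))-\mathcal R(\eta(t)),
\]
where $\mathcal M$ is a martingale with stationary increments.
Outside a negligible event, $|\mathcal R(\eta(t))|\le N^{-1/4}$ throughout such an interval.
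It is thus enough to study $\mathcal M_{Nt}$.

Let $\mathcal M^*$ be the compensated sum, over the jumps $\eta\to\eta'$ of the driven process, of $-\ip{h^{\eta'}-h^\eta}{\tau_{X(\eta)}g_*}$.
Its jumps are $O(N^{-2})$.
By~\eqref{eq_rates} and~\eqref{eq_ci}, $N$ times the rate of its bracket converges to $D$ in $\mathbb L^1(\mu_N)$.
By the martingale central limit theorem, $(\mathcal M^*_{Nt})_{t\ge0}$ converges to a Brownian motion of variance $D$.

The martingale $\mathcal M-\mathcal M^*$ has stationary increments, so $N\E[(\mathcal M_t-\mathcal M_t^*)^2]=\eps_Nt$ for some $\eps_N\ge0$.
By Doob's inequality, it remains to show that $\eps_N\to0$.
Fix $K>0$.
By~\eqref{eq_conc} and~\eqref{eq_sup}, the identity $X_K-X_0-vK=\delta_K$ fails only on a negligible event, whose contribution to moments is negligible.
Use the decomposition of $\ip{y^N_K}g$ from Section~\ref{sec_dynamic} together with~\eqref{eq_split}, for smooth $g$ approximating $g_*$ in $\mathbb H^2$.
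Since $A^*g_*=0$, $\ip{g_*}e=1$ and $\delta_t\to0$, we obtain
\[
\sqrt N\big(X_K-X_0-vK-\mathcal M^*_K\big)=\ip{y^\perp_K-y^\perp_0}{g_*}+o(1)\qquad\text{in }\mathbb L^2 .
\]
Taking expectations gives $v_N=v+o(N^{-1/2})$.
Taking second moments and using the bound on $\mathcal R$ gives $\limsup_N\eps_NK\le C$, with $C$ independent of $K$.
Hence $\eps_N\to0$, and Theorem~\ref{theo_phase} is proven.\qed

\appendix
\section{A sum rule}
The following argument is in the spirit of the step-by-step sum rules for Jacobi matrices~\cite{KS}.

\begin{lemm}\label{lemm_sum}
In the super-critical case, let $(r_j)$ be an admissible solution that is not a translate of the wave.
Assume that it is uniformly asymptotic to a translate of the wave as $j\to+\infty$, and to one as $j\to-\infty$.
Then~\eqref{eq_sum} holds for some $\gamma>0$.
\end{lemm}

\begin{proof}
Let $\Sigma=\{z\in\R:R(z^2)\le0\}$ and $z_0=\sqrt{\zeta_0}$.
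Let $\cG$ be the Green function of the complement of $\Sigma$ with pole at infinity.
It is even, continuous on $\mathbb C$, zero on $\Sigma$ and positive elsewhere.
Fix $x\in\T$.
Let $F_j^+$ and $F_j^-$ be the sums of $\cG$ over the eigenvalues of the restrictions of $J$ to $\{i>j\}$ and to $\{i<j\}$ respectively.

By~\eqref{eq_f} and Lemma~\ref{lemm_f}, $(\zeta-\zeta_0)\sqrt R\,\Gamma_j$ is a real polynomial matrix.
So $(\Gamma_j)_{11}$ is purely imaginary on $\Sigma$, and the function
\[
\frac{(\Gamma_j)_{11}-1}{(\Gamma_j)_{11}+1}=\frac{\psi^+_{j+1}}{\psi_j^+}\cdot\frac{\psi_j^-}{\psi^-_{j+1}}
\]
is meromorphic outside $\Sigma$, with modulus one on $\Sigma$.
It behaves like $u_j/z^2$ at infinity.
Its other zeros and poles come from the zeros of $\psi^\pm_j$ and $\psi^\pm_{j+1}$, which are the eigenvalues of the half-line matrices.
Write the logarithm of its modulus as a finite sum of Green functions, and let $z\to\infty$.
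With $\operatorname{cap}$ the logarithmic capacity, this gives
\begin{equation}\label{eq_step}
\log u_j=2\log\operatorname{cap}\Sigma+(F_j^+-F_j^-)-(F^+_{j+1}-F^-_{j+1}).
\end{equation}
The same identity holds for the wave.
We mark with a hat the quantities associated with the translate of the wave to which $(r_j)$ is asymptotic at the end under consideration.

The entry $g_{jj}$ is proportional to $\psi_j^+\psi_j^-$ divided by the Wronskian.
Outside $\Sigma$, the Wronskian vanishes only at the eigenvalues $\pm z_0$ of $J$, and it does so to first order.
So $F_j^++F_j^-$ is the sum of $\cG$ over the zeros of the monic polynomial $(\zeta-\zeta_0)\sqrt R\,g_{jj}$, of degree five in $z$.
For the wave, it is the sum over the zeros of $\sqrt R\,\hat g_{jj}$.
As $g_{jj}-\hat g_{jj}\to0$ for large $z$,
\[
(F_j^++F_j^-)-(\hat F_j^++\hat F_j^-)\longrightarrow2\cG(z_0),\qquad j\to\pm\infty .
\]
As $j\to+\infty$, the restrictions of $J$ and $\hat J$ to $\{i>j\}$ become close in norm, and each has at most five eigenvalues outside $\Sigma$.
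Hence $F_j^+-\hat F_j^+\to0$.
Similarly $F_j^--\hat F_j^-\to0$ as $j\to-\infty$.
It follows that $(F_j^+-F_j^-)-(\hat F_j^+-\hat F_j^-)\to\mp2\cG(z_0)$ as $j\to\pm\infty$.

Sum~\eqref{eq_step} over $j$ and integrate over $x$.
The integrals of $\hat F^\pm_{2n}$ depend neither on $n$ nor on the translate.
By dominated convergence, $\sum_{j=-2n}^{2n-1}\int\log u_j$ exceeds its value for the wave by $4\cG(z_0)+o(1)$.
This sum differs from $\sum_{j=-2n}^{2n-1}\int\log\sigma(r_j)$ by $\int\log\frac{1-r_{2n}}{1-r_{-2n}}=o(1)$.
This proves~\eqref{eq_sum} with $\gamma=2\cG(z_0)>0$.
\end{proof}

\end{document}
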